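# Haldane's formula in a random environment, up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be the survival probability of a branching process in an iid random environment with random offspring mean $M$. We prove a non-asymptotic bound on the relative error of the approximation $\pi\approx 2\,\mathbb E[\log M]/s^2$, where $s^2$ is a normalised second factorial moment. The error is at most 64 times a Lindeberg ratio, however close the process is to criticality. This settles the border case left open by Boenkost and Kersting, and replaces their moment assumptions by a condition that is necessary and sufficient. We also find the exact asymptotics when the environmental fluctuations do not vanish, and prove Haldane's formula for stationary ergodic environments without mixing assumptions.

## 1. Introduction and results

Let $P$ be a random probability law on $\mathbb N_0$, and let $P_1,P_2,\dots$ be independent copies of it. Start from $Z_0=1$. Given the environment, the individuals of generation $k-1$ reproduce independently according to $P_k$. Put $\pi=\mathbb P(Z_n>0\text{ for all }n)$.

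Let $U$ have conditional law $P$, and let $M=\mathbb E[U\mid P]$. Write
$$
\varepsilon=\mathbb E M-1,\qquad \nu=\operatorname{Var}M,\qquad \mu=\mathbb E\log M,\qquad s^2=\mathbb E\,\frac{U(U-1)}{M}.
$$
**Throughout, we assume $0<M<\infty$ a.s. and $0<s^2<\infty$.** Since $M^2\le\mathbb E[U^2\mid P]$, we have $-\infty\le\mu\le\varepsilon\le s^2$. The letter $N$ indexes a sequence of models, while $k$ and $n$ index generations.

### Previous results

For Galton–Watson processes with mean $1+\varepsilon$ and variance $\sigma^2$, Haldane's formula [9] reads $\pi\sim2\varepsilon/\sigma^2$. General proofs were given by Athreya [2] and Hoppe [10], among others. In a random environment, the best result I know of is the following.

**Theorem (Boenkost and Kersting [5]).** *Suppose $0<\varepsilon_N\to0$, $\operatorname{Var}U_N\to\sigma^2>0$, and for some $\delta>0$,*
$$
\mathbb E U_N^{4+\delta}=O(1),\qquad \mathbb E M_N^{-4-\delta}=O(1),\qquad \mathbb E|M_N-\mathbb EM_N|^{4+\delta}=O(\nu_N^{2+\delta/2}). \tag{1}
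$$
*If $\nu_N/\varepsilon_N\to\rho\in[0,2)$, then $\pi_N\sim(2-\rho)\varepsilon_N/\sigma^2$. If $\nu_N/\varepsilon_N\to2$, then $\pi_N=o(\varepsilon_N)$. If $\liminf\nu_N/\varepsilon_N>2$, then $\pi_N=0$ eventually.*

They describe a more precise treatment of the border case $\nu_N/\varepsilon_N\to2$ as a challenge.

An explicit survival probability is known for the branching diffusion in a random environment [6]. For critical processes with $0<\operatorname{Var}\log M<\infty$, Kozlov [12] and Geiger and Kersting [8] proved $\mathbb P(Z_n>0)\sim\text{const}/\sqrt n$ under moment conditions. Kharlamov [11] showed that this finite-time asymptotics persists under small perturbations.

### New results

For $\mu>0$, define
$$
t=\frac{\varepsilon}{s^2}\in(0,1],\qquad \Lambda=\frac1{s^2}\,\mathbb E\Big[\frac{U(U-1)}{M}\min(1,tU)\Big].
$$

**Theorem 1 (error bound).** *If $\mu\le0$, then $\pi=0$. If $\mu>0$, then $\pi\ge\mu/s^2$ and*
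$$
\Big|\frac{2\mu}{s^2\pi}-1\Big|\le 64\,\Lambda. \tag{2}
$$

The extinction criterion is classical; the new statement is (2). It implies $\pi_N\sim2\mu_N/s_N^2$ whenever $\mu_N>0$ and $\Lambda_N\to0$, however fast $\mu_N/\varepsilon_N$ tends to zero. The condition $\Lambda_N\to0$ is equivalent to the Lindeberg condition
$$
\frac1{s_N^2}\,\mathbb E\Big[\frac{U_N(U_N-1)}{M_N};\ U_N>\frac{\delta}{t_N}\Big]\to0\qquad\text{for every }\delta>0. \tag{L}
$$
Indeed, both say that $t_NU_N\to0$ in probability under the measure with density $U_N(U_N-1)/(M_Ns_N^2)$.

In the range $\nu_N=O(\varepsilon_N)$, which contains all the supercritical cases of [5], this condition cannot be weakened.

**Theorem 2 (exact condition).** *Suppose $\mu_N>0$, $\varepsilon_N\to0$, $t_N\to0$ and $\nu_N=O(\varepsilon_N)$. Then $\pi_N\sim2\mu_N/s_N^2$ if and only if* (L) *holds.*

In the normalisation of [5], Theorem 1 gives the following.

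**Corollary 3.** *Suppose $\varepsilon_N\to0$, $\operatorname{Var}U_N\to\sigma^2>0$, and the variables $U_N^2(1+1/M_N)$ are uniformly integrable. Then*
$$
\pi_N=\Big(\frac2{\sigma^2}+o(1)\Big)\mu_N^+ .
$$
*If also $\mathbb E[U_N^3/M_N]=O(1)$, then $\pi_N=(2\mu_N^+/s_N^2)(1+O(\varepsilon_N))$. Both integrability hypotheses follow from the first two conditions in* (1), *even with $\delta=0$.*

Under (1) and $\nu_N\to0$, a Taylor expansion gives $\mu_N=\varepsilon_N-\nu_N/2+o(\varepsilon_N+\nu_N)$ [5, Lemma 4.1]. So Corollary 3 contains the asymptotics of [5] and determines $\pi_N$ in the border case.

A process can also be nearly critical while $M$ stays far from $1$. This regime is not covered by [5]. Put $S_n=\sum_{k=1}^n\log M_k$, where $M_k$ is the mean of $P_k$. Define a random map $g$ and a Markov operator $T$ on $(0,1]$ by
$$
g(x)=1-\sum_zP[z](1-x)^z,\qquad T\phi(x)=\mathbb E\,\phi(g(x)).
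$$

**Theorem 4 (non-vanishing fluctuations).** *Let $P$ satisfy $\mu=0$ and $\mathbb P(M\ne1)>0$.*

*(a) There is exactly one $T$-invariant measure $\lambda$ on $(0,1]$ with $\int x\,\lambda(dx)=1$. The constant*
$$
c(P)=\Big(\int\mathbb E\log\frac{Mx}{g(x)}\ \lambda(dx)\Big)^{-1}
$$
*is positive and finite.*

*(b) Let $P^{(N)}\to P$ in distribution, for the total variation metric on laws. If $\mu_N>0$ and the variables $U_N^2/M_N$ are uniformly integrable, then*
$$
\pi_N\sim c(P)\,\mu_N .
$$

*(c) If $\operatorname{Var}\log M<\infty$, the critical process driven by $P$ satisfies $\mathbb P(Z_n>0)\sim c(P)\,\mathbb E[S_n^+]/n$.*

The order $n^{-1/2}$ in (c) is known [8, 12]. The point of (c) is that the critical constant and the Haldane constant are the same.

Finally, independence can be dropped when the fluctuations are uniformly small. Here $P$ denotes the one-dimensional marginal of the environment.

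**Theorem 5 (dependent environments).** *Let the $N$th environment be any stationary ergodic sequence with values in a deterministic set $\mathcal K_N$ of laws. Suppose that, uniformly over $p\in\mathcal K_N$, the mean of $p$ tends to $1$ and its variance tends to $\sigma^2>0$. Suppose also that $\sup_N\sup_{p\in\mathcal K_N}\sum_{z>K}z^2p[z]\to0$ as $K\to\infty$. Then $\pi_N=(2/\sigma^2+o(1))\,\mu_N^+$.*

### Examples

Take Poisson offspring with random mean $M$, so that $s^2=1+\varepsilon$, and let $\varepsilon\downarrow0$.

1. *The border case.* Let $M=1+\varepsilon+\sqrt{2\varepsilon}\,\zeta$, where $\zeta$ is bounded with mean $0$ and variance $1$. Then $\nu=2\varepsilon$, and [5] gives only $\pi=o(\varepsilon)$. Here $\mu=\frac13(2\varepsilon)^{3/2}\mathbb E\zeta^3+O(\varepsilon^2)$. Hence $\pi\sim\frac23(2\varepsilon)^{3/2}\mathbb E\zeta^3$ if $\mathbb E\zeta^3>0$.

2. *Rare shocks.* Let $M=(1+\varepsilon)(1+\zeta)$, where $\zeta=\pm\frac12$ with probability $2\rho\varepsilon$ each, and $\zeta=0$ otherwise. Then $\nu/\varepsilon\to\rho$, but the last condition in (1) fails. We get $\pi\sim(2-4\rho\log\frac43)\varepsilon$ whenever this coefficient is positive, so the formula $(2-\rho)\varepsilon$ is false here.

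3. *The order of the error.* For $M=1+\varepsilon$, we have $\pi=2\varepsilon-\frac83\varepsilon^2+O(\varepsilon^3)$. The left side of (2) is asymptotic to $\varepsilon/6$, while $\Lambda\sim3\varepsilon$. So (2) is sharp up to the constant.

### Method

The proof in [5] finds the limit law of the rescaled conditional survival probability. In the border case that limit is zero, and the information is lost. We use instead two exact identities for the size-biased law of this probability.

The first identity says that a stationary sequence has mean logarithmic growth zero. This principle is familiar in stochastic population dynamics; see, for example, Athreya and Dai [3]. The uniqueness proof in Theorem 4 combines contraction with a ratio ergodic theorem, a strategy used in [4, 14].

## 2. Estimates for one generation

Fix a law $p$ with mean $m\in(0,\infty)$ and with $\eta=m^{-1}\sum_zz(z-1)p[z]<\infty$. Let $J$ have the distribution
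$$
\mathbb P_p(J=j)=\frac1m\sum_{z>j}p[z],\qquad j\ge0 .
$$
For $\phi\ge0$,
$$
\mathbb E_p\phi(J)=\frac1m\sum_zp[z]\sum_{j=0}^{z-1}\phi(j). \tag{3}
$$
In particular, $\mathbb E_pJ=\eta/2$. For $x\in[0,1]$, put
$$
a(x)=\mathbb E_p[1-(1-x)^J],\qquad h(x)=-\log(1-a(x)),\qquad d(x)=\mathbb E_p[J\min(1,xJ)].
$$
We use the formula for $d$ also when $x>1$. All three functions are continuous and nondecreasing. By (3), the increasing map $g(x)=1-\sum_zp[z](1-x)^z$ satisfies
$$
g(x)=mx(1-a(x))=mx\,e^{-h(x)}. \tag{4}
$$

**Lemma 6.** *For $0\le y\le x\le1$,*
$$
a(x)\le h(x)\le\log(1+\eta x)\le\eta x, \tag{5}
$$
$$
x\big(\eta/2-d(x)\big)\le a(x)\le\eta x/2, \tag{6}
$$
$$
h(x)\le(1+2x)\,\eta x/2,\qquad |h(x)-\eta x/2|\le2x\,d(x), \tag{7}
$$
$$
h(x)-h(y)\ge\mathbb P_p(J=1)(x-y). \tag{8}
$$
*Moreover, $\mathbb P_p(J=1)>0$ if $\eta>0$.*

*Proof.* Sample a family from $p$, and keep each child independently with probability $x$. The number $B$ kept has $\mathbb EB=mx$ and $\mathbb EB^2=mx(1+\eta x)$. By Cauchy–Schwarz,
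$$
g(x)=\mathbb P(B>0)\ge\frac{mx}{1+\eta x}.
$$
This is the middle inequality of (5); the other two are immediate.

The bounds (6) follow from $jx-jx\min(1,jx)\le1-(1-x)^j\le jx$.

For $x\le1/2$, Jensen's inequality gives $h(x)\le-\frac\eta2\log(1-x)\le\frac\eta2(x+x^2)$. For $x\ge1/2$, we use $h(x)\le\eta x$. This proves the first part of (7). The second part follows from the first, from $d(x)\ge\eta x/2$, and from the lower bounds in (5) and (6).

Finally, $h(x)-h(y)\ge a(x)-a(y)\ge\mathbb P_p(J=1)(x-y)$, and $\mathbb P_p(J=1)=m^{-1}\sum_{z\ge2}p[z]$. ∎

From now on, $\eta,g,a,h,d$ denote the random objects attached to $P$, and a subscript $k$ refers to $P_k$. Note that $\mathbb E\eta=s^2$.

## 3. Two identities

Let $Q_n=g_1\circ\dots\circ g_n(1)$, the conditional probability of $\{Z_n>0\}$ given the environment. Define the decreasing limits
$$
\Pi_k=\lim_{n\to\infty}g_{k+1}\circ\dots\circ g_n(1).
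$$
Then $\pi=\mathbb E\Pi_0$ and $\Pi_0=g_1(\Pi_1)$. The variables $\Pi_0$ and $\Pi_1$ have the same law.

**Lemma 7.** *Let the environment be stationary and ergodic. If $\mu\le0$, then $\pi=0$. If $\mu>0$, then $\Pi_0>0$ a.s. and*
$$
\mu=\mathbb E\,h_1(\Pi_1). \tag{9}
$$

*Proof.* By (4) and (5), $1/(Mx)\le1/g(x)\le1/(Mx)+\eta/M$. Iterating, and using that $Q_n$ decreases, we obtain the classical bounds (cf. Agresti [1])
$$
\max_{0\le k\le n}e^{-S_k}\le\frac1{Q_n}\le e^{-S_n}+\sum_{k=1}^n\eta_ke^{-S_k}. \tag{10}
$$
By the ergodic theorem, $S_k/k\to\mu$ and $\eta_k=O(k)$ a.s. So $\Pi_0=0$ a.s. if $\mu<0$, and $\Pi_0>0$ a.s. if $\mu>0$.

Now suppose $\mu\ge0$ and $\pi>0$. The event $\{\Pi_0>0\}=\{\Pi_1>0\}$ is invariant, so it has probability one. By (4),
$$
\log\Pi_0-\log\Pi_1=\log M_1-h_1(\Pi_1).
$$
The right side is integrable, since $0\le h_1\le\eta_1$.

For each $K$, the difference $\max(\log\Pi_0,-K)-\max(\log\Pi_1,-K)$ has mean zero and is dominated by $|\log\Pi_0-\log\Pi_1|$. Letting $K\to\infty$ gives (9). By (8), the right side of (9) is strictly positive. Thus $\pi>0$ is impossible when $\mu=0$. ∎

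For the rest of this section, the environment is iid and $\mu>0$. Put
$$
b=s^2/2,\qquad A(x)=\mathbb E\,a(x),\qquad H(x)=\mathbb E\,h(x),\qquad D(x)=\mathbb E\,d(x).
$$
Thus $\varepsilon=2bt$. Let $X\in(0,1]$ have the size-biased law of $\Pi_0$, that is,
$$
\mathbb E\,\phi(X)=\frac1\pi\,\mathbb E[\Pi_0\,\phi(\Pi_0)].
$$
Since $\Pi_1$ is independent of $P_1$, identity (9) becomes
$$
\frac\mu\pi=\mathbb E\,\frac{H(X)}X. \tag{11}
$$
Taking expectations in $\Pi_0=M_1\Pi_1(1-a_1(\Pi_1))$ and dividing by $\pi$ gives the second identity:
$$
\varepsilon=\mathbb E\,R(X),\qquad\text{where }R(x)=\mathbb E[M\,a(x)]. \tag{12}
$$

The next lemma controls $X$ from above and below, with bounds that do not involve $\mu$.

**Lemma 8.** *We have*
$$
\mathbb E\,A(X)\le4\varepsilon=8bt, \tag{13}
$$
*and, for every $L\ge1$,*
$$
\big(\mathbb E\min(\sqrt M,L)-1\big)\;\mathbb EX^{-1/2}\le2L\sqrt{b\varepsilon}. \tag{14}
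$$

*Proof.* For $u\in[0,1]$ and $m>0$,
$$
u/2\le mu+(m-1-\log m).
$$
This is clear for $m\ge1/2$. For $m<1/2$ it suffices to check $u=1$, where it follows from $2m-\log m\ge1+\log2>3/2$. Hence $A(x)\le2R(x)+2(\varepsilon-\mu)$, and (12) gives (13).

By (4),
$$
\sqrt{g(x)}\ge\sqrt x\,\min(\sqrt M,L)\,(1-a(x))\ge\sqrt x\,\big(\min(\sqrt M,L)-L\,a(x)\big).
$$
Apply this to $g_1$ at $x=\Pi_1$, take expectations, and divide by $\pi$. This shows that the left side of (14) is at most $L\,\mathbb E[A(X)X^{-1/2}]$. By (6), $A(x)\le bx$, so $A(x)x^{-1/2}\le\sqrt{bA(x)}$. Jensen's inequality and (13) now give (14). ∎

## 4. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* By Lemma 7 we may assume $\mu>0$. Since $H(x)\le s^2x$, identity (11) gives $\pi\ge\mu/s^2$. By (7) and (11),
$$
|\mu/\pi-b|\le2\,\mathbb E\,D(X). \tag{15}
$$

The function $D$ is continuous, concave and nondecreasing on $[0,\infty)$, with $D(0)=0$ and $D(1)=b$. Choose $x_0\in(0,1)$ with $D(x_0)=b/2$, and put $X'=\min(X,x_0)$. By (6),
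$$
A(X)\ge A(X')\ge X'\big(b-D(X')\big)\ge bX'/2 .
$$
So (13) gives $\mathbb EX'\le16t$. The choice of $x_0$ also gives $D(X)\le2D(X')$. By concavity,
$$
\mathbb E\,D(X)\le2D(16t)\le32D(t).
$$
Finally, by (3),
$$
D(t)=\mathbb E\Big[\frac1M\sum_{j=0}^{U-1}j\min(1,tj)\Big]\le\mathbb E\Big[\frac{U(U-1)}{2M}\min(1,tU)\Big]=b\Lambda .
$$
Inserting these bounds into (15) and dividing by $b$ proves (2). ∎

*Proof of Corollary 3.* It suffices to consider those $N$ with $\mu_N>0$. For these,
$$
0\le\mathbb E[M_N-1-\log M_N]\le\varepsilon_N\to0,
$$
so $M_N\to1$ in probability. The $U_N$ are tight, so uniform integrability gives
$$
s_N^2=\mathbb E[U_N(U_N-1)]+o(1)\to\sigma^2 .
$$
Hence $t_N\to0$, and uniform integrability also gives $\Lambda_N\to0$. The first claim follows from (2). The second follows from (2) and the bound $\Lambda\le\varepsilon s^{-4}\,\mathbb E[U^3/M]$.

The last claim follows from Hölder's inequality:
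$$
\mathbb E[(U^2/M)^{4/3}]\le(\mathbb EU^4)^{2/3}(\mathbb EM^{-4})^{1/3},\qquad \mathbb E[U^3/M]\le(\mathbb EU^4)^{3/4}(\mathbb EM^{-4})^{1/4}.\qquad∎
$$

## 5. Proof of Theorem 2

Sufficiency follows from Theorem 1. For necessity, assume $\mu_N/(b_N\pi_N)\to1$. We suppress the index $N$; constants do not depend on it. Put $W=H(X)/(bX)$. By (11) and (7), $\mathbb EW\to1$ and $0\le W\le1+2X$.

**Step 1: $X/t$ is tight, and $W\to1$ in probability.** Since $h\le2\sinh(h/2)$, inequality (5) gives
$$
h(x)^2\le(1-e^{-h(x)})(e^{h(x)}-1)\le a(x)\,\eta x .
$$
By Cauchy–Schwarz, $H(x)^2\le2bxA(x)$. Thus $W^2\le2A(X)/(bX)$, and (13) yields $\mathbb E[W^2;X>Kt]\le16/K$. Consequently
$$
\mathbb EW\le(1+2Kt)\,\mathbb P(X\le Kt)+4/\sqrt K .
$$
Since $t\to0$, we get $\limsup\mathbb P(X>Kt)\le4/\sqrt K$. In particular $\mathbb EX\to0$, and
$$
\mathbb E|W-1|=2\,\mathbb E(W-1)^+-\mathbb E(W-1)\le4\,\mathbb EX+o(1)\to0 .
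$$

**Step 2: $t/X$ is tight.** By assumption, $\mathbb E(M-1)^2\le C\varepsilon$. Put $Y=\sqrt M$ and $\theta=\mathbb EY-1$. For $y>0$,
$$
y-1-\log y=\int_1^y\frac{u-1}u\,du\ge\frac{(y-1)^2}{2(1+y)}.
$$
Since $\mathbb E\log Y>0$, it follows that $\mathbb E[(Y-1)^2/(1+Y)]\le2\theta$. Also $(Y-1)^2(1+Y)\le(M-1)^2$. By Cauchy–Schwarz,
$$
\varepsilon=2\theta+\mathbb E(Y-1)^2\le2\theta+\sqrt{2\theta C\varepsilon}.
$$
Hence $\theta\ge2\gamma\varepsilon$ for a constant $\gamma>0$.

For a sufficiently large constant $L$,
$$
\mathbb E(Y-L)^+\le\frac{\mathbb E(M-1)^2}{L-1}\le\gamma\varepsilon .
$$
Thus $\mathbb E\min(Y,L)-1\ge\gamma\varepsilon$. Now (14) gives $\mathbb E\sqrt{t/X}\le\sqrt2L/\gamma$.

By Steps 1 and 2, there are a constant $K\ge1$ and deterministic points $x=x_N\in[t/K,Kt]$ such that
$$
H(x)\sim bx. \tag{16}
$$
Note that $x\to0$.

**Step 3: $A(x)\sim bx$.** The function $\chi(w)=(1-e^{-w})/w=\int_0^1e^{-wu}\,du$ is convex. Using $(1-x)^z\le e^{-xz}$ and Jensen's inequality,
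$$
e^{-h(x)}\ge\sum_{z\ge1}\frac{zP[z]}M\,\chi(xz)\ge\chi\big(x(1+\eta)\big).
$$
Fix $\delta>0$. We have
$$
-\log\chi(w)=\frac w2-\log\frac{\sinh(w/2)}{w/2}.
$$
The last logarithm is positive for $w>0$ and is asymptotic to $w/2$ at infinity. So there is $c_\delta\in(0,1)$ with $-\log\chi(w)\le(1-c_\delta)w/2$ for all $w\ge\delta$.

On the event $F=\{\eta x>\delta\}$ we have $1+\eta\le(1+x/\delta)\eta$, and therefore
$$
h(x)\le(1-c_\delta)(1+x/\delta)\,\eta x/2 .
$$
Using (7) on $F^c$, we obtain
$$
\frac{H(x)}{bx}\le1+o(1)-c_\delta\,\frac{\mathbb E[\eta;F]}{2b}.
$$
By (16), $\mathbb E[\eta;F]=o(b)$.

On $F^c$, inequality (5) gives $h(x)\le e^{h(x)}-1=e^{h(x)}a(x)\le(1+\delta)a(x)$. On $F$, we use $h(x)\le\eta x$. Hence
$$
H(x)\le(1+\delta)A(x)+o(bx).
$$
Since $\delta$ is arbitrary and $A(x)\le bx$, it follows from (16) that $A(x)\sim bx$.

**Step 4: $\Lambda\to0$.** For $0\le i<j$, we have $1-(1-x)^i\ge\frac12\min(1,ix)\ge\frac i{2j}\min(1,jx)$. So for $j\ge2$,
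$$
j-\frac{1-(1-x)^j}x=\sum_{i=0}^{j-1}\big(1-(1-x)^i\big)\ge\frac j8\min(1,jx).
$$
The left side vanishes for $j=0$ and $j=1$. The event $\{J=1\}$ contributes at most $bx$ to $D(x)$. Therefore
$$
D(x)\le8\big(b-A(x)/x\big)+bx=o(b).
$$
By concavity, $D(t)\le KD(x)=o(b)$. Finally, for $z\ge2$,
$$
\sum_{j=0}^{z-1}j\min(1,tj)\ge\frac{\min(1,tz)}z\sum_{j=0}^{z-1}j^2\ge\frac{z(z-1)}4\min(1,tz).
$$
By (3), $D(t)\ge b\Lambda/2$. Thus $\Lambda\to0$. ∎

## 6. Proof of Theorem 4

We use the Chacon–Ornstein theorem, together with the identification of its limit in the conservative case [13, Chapter 3].

> Let $\lambda$ be $\sigma$-finite, let $T$ be a positive contraction of $L^1(\lambda)$, and put $G_n=\sum_{k=0}^{n-1}T^k$. Suppose $\psi\in L^1(\lambda)$ is strictly positive and $G_n\psi\to\infty$ a.e. Then for every $\phi\in L^1(\lambda)$, the ratio $G_n\phi/G_n\psi$ converges a.e. to a finite limit $\ell$, and $\int\ell\psi\,d\lambda=\int\phi\,d\lambda$.

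Quantities without the index $N$ refer to the critical law $P$. Put $\psi(x)=x$ and $H(x)=\mathbb E\,h(x)=\mathbb E\log(Mx/g(x))$. The function $H$ is continuous. By (5) and (8), there is $q>0$ such that
$$
qx\le H(x)\le s^2x,\qquad H(x)-H(y)\ge q(x-y)\quad(y\le x). \tag{17}
$$
Let $\mathcal L$ be the class of Lipschitz functions on $[0,1]$ that vanish at $0$.

**Step 1: uniqueness.** Let $\xi_n^x=g_n\circ\dots\circ g_1(x)$, the Markov chain with operator $T$ started at $x$. By (4),
$$
\log\xi^x_n=\log x+S_n-\sum_{k=1}^nh_k(\xi^x_{k-1}).
$$
Since $\mu=0$, taking expectations gives
$$
G_nH(x)=\log x-\mathbb E\log\xi_n^x. \tag{18}
$$
It follows that $G_n\psi(x)\to\infty$ for every $x\in(0,1]$. Otherwise $\xi_n^x\to0$ in probability, so (18) would give $G_nH(x)\to\infty$, contradicting $H\le s^2\psi$.

By monotonicity, $\xi_k^x\le\xi_k^1$. Hence (17) and (18) give
$$
0\le q\sum_{k=0}^{n-1}\mathbb E[\xi_k^1-\xi_k^x]\le G_nH(1)-G_nH(x)\le\log(1/x).
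$$
So for each $x\in(0,1]$ and $\phi\in\mathcal L\cup\{H\}$, the difference $G_n\phi(1)-G_n\phi(x)$ is bounded in $n$.

Let $\lambda$ be any invariant measure with $\int\psi\,d\lambda=1$. Then $T$ is a positive contraction of $L^1(\lambda)$, and this space contains $\mathcal L\cup\{H\}$. For $\phi$ in this class, the preceding paragraph shows that the Chacon–Ornstein limit $\ell(x)$ equals $\lim_nG_n\phi(1)/G_n\psi(1)$ wherever it exists. Therefore
$$
\int\phi\,d\lambda=\lim_{n\to\infty}\frac{G_n\phi(1)}{G_n\psi(1)},\qquad\phi\in\mathcal L\cup\{H\}. \tag{19}
$$
This determines $\lambda$. By (17), $q\le\int H\,d\lambda\le s^2$.

**Step 2: convergence of the coefficients.** Let $P^{(N)}$ be as in (b). By Skorokhod's representation theorem we may assume $P^{(N)}\to P$ a.s. Then $g_N\to g$ uniformly on $[0,1]$, a.s. So $T_N\phi\to T\phi$ uniformly for each $\phi\in\mathcal L$.

The variables $1+\eta_N=\mathbb E[U_N^2/M_N\mid P^{(N)}]$ are uniformly integrable and dominate $M_N$. In particular, $s_N^2$ and $\mathbb EU_N=\mathbb EM_N$ are bounded. By Cauchy–Schwarz,
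$$
\mathbb E[U_N;U_N>K]^2\le\mathbb EM_N\cdot\mathbb E[U_N^2/M_N;U_N>K],
$$
and the right side tends to $0$ as $K\to\infty$, uniformly in $N$. Hence $M_N\to M$ in $L^1$.

It follows that $h_N(x)=\log(M_Nx/g_N(x))$ converges to $h(x)$ uniformly on each interval $[\delta,1]$, in probability. Since $0\le h_N\le\eta_N$, uniform integrability gives $H_N\to H$ locally uniformly on $(0,1]$.

We conclude that $H_N(x)/x$ and $T_N\phi(x)/x$, for $\phi\in\mathcal L$, converge locally uniformly on $(0,1]$ to the continuous functions $H(x)/x$ and $T\phi(x)/x$. They are also uniformly bounded, because $H_N(x)\le s_N^2x$ and $|T_N\phi(x)|\le\operatorname{Lip}(\phi)\,x\,\mathbb EM_N$.

**Step 3: proof of (a) and (b).** By the strict form of Jensen's inequality, $\mathbb E\sqrt M>1$. Choose $L$ with $\mathbb E\min(\sqrt M,L)>1$. Then (14) gives $\limsup_N\mathbb EX_N^{-1/2}<\infty$. So the laws of $X_N$ are tight in $(0,1]$.

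Let $X_*$ be a subsequential limit in distribution, and put $\lambda(dx)=x^{-1}\,\mathbb P(X_*\in dx)$. Then $\int\psi\,d\lambda=1$. For $\phi\in\mathcal L$, the relation $\Pi_0=g_1(\Pi_1)$ in the $N$th model gives
$$
\mathbb E\,\frac{\phi(X_N)}{X_N}=\mathbb E\,\frac{T_N\phi(X_N)}{X_N}.
$$
By Step 2 we may pass to the limit, obtaining $\int\phi\,d\lambda=\int T\phi\,d\lambda$. Thus $\lambda$ is invariant. Along the same subsequence, (11) gives
$$
\frac{\mu_N}{\pi_N}=\mathbb E\,\frac{H_N(X_N)}{X_N}\to\int H\,d\lambda .
$$
By Step 1, the limit does not depend on the subsequence. This proves (b).

For the existence claim in (a), it remains to exhibit one sequence satisfying the hypotheses of (b). Let $P^{(N)}$ be obtained from $P$ by doubling the family size with probability $1/N$. Then $P^{(N)}\to P$, $M_N=(1+1/N)M$ and $\mu_N>0$. In the natural coupling, $U_N^2/M_N\le4U^2/M$, which is integrable.

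**Step 4: proof of (c).** The variables $\xi_n^1$ and $Q_n$ have the same law. So (18), and (19) with $\phi=H$, give
$$
\sum_{k=0}^{n-1}\mathbb P(Z_k>0)\sim c(P)\,\mathbb E[-\log Q_n]. \tag{20}
$$
Put $\Delta_n=\mathbb E\max_{0\le k\le n}(-S_k)$. By (10) and Jensen's inequality,
$$
\Delta_n\le\mathbb E[-\log Q_n]\le\Delta_n+\log(1+ns^2).
$$
The Kac–Spitzer identity [15] states that $\Delta_n=\sum_{k=1}^n\mathbb E[S_k^-]/k$. The central limit theorem and the $L^2$-boundedness of $S_k/\sqrt k$ give $\mathbb ES_k^-=\mathbb ES_k^+\sim\kappa\sqrt k$ for some $\kappa>0$.

The sum in (20) is therefore asymptotic to $2c(P)\kappa\sqrt n$. Its terms are monotone, so the Tauberian theorem for monotone sequences [7, XIII.5] gives $\mathbb P(Z_n>0)\sim c(P)\kappa/\sqrt n$. This is (c). ∎

**Remark.** The constant $c(P)$ can lie on either side of Haldane's value $2/s^2$. For laws supported on $\{0,1,2\}$, we have $h(x)=-\log(1-\eta x/2)$, so $c(P)<2/s^2$. For geometric laws on $\mathbb N_0$, we have $h(x)=\log(1+\eta x/2)$, so $c(P)>2/s^2$.

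## 7. Proof of Theorem 5

By Lemma 7 we may assume $\mu_N>0$. Uniformly over $p\in\mathcal K_N$, we have $m\to1$ and $\eta\to\sigma^2$.

Fix $\delta\in(0,\sigma^2/8)$. By (3), $d(x)\le m^{-1}\sum_zz^2\min(1,xz)\,p[z]$. So there is a fixed $x\in(0,1)$ such that $d(x)\le\delta$ for all large $N$ and all $p\in\mathcal K_N$. By (5) and (6), for all large $N$, all $p\in\mathcal K_N$ and all $y\in[x,1]$,
$$
h(y)\ge h(x)\ge x(\eta/2-\delta)\ge x\sigma^2/4>\log m .
$$
Thus $g(y)<y$ for $y\ge x$, and $g(y)\le x$ for $y\le x$. Since $\Pi_0=g_1(\Pi_1)$, we obtain
$$
\max(\Pi_0,x)\le\max(\Pi_1,x),
$$
with strict inequality on $\{\Pi_1>x\}$. Both sides have the same expectation, so $\Pi_1\le x$ a.s.

Now (7) gives
$$
\big|h_1(\Pi_1)-\sigma^2\Pi_1/2\big|\le(2\delta+o(1))\,\Pi_1\quad\text{a.s.},
$$
where the $o(1)$ term is deterministic. Taking expectations and using (9),
$$
\big|\mu_N/\pi_N-\sigma^2/2\big|\le2\delta+o(1).
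$$
Since $\delta$ is arbitrarily small, the theorem follows. ∎
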